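# The Evans–Krylov theorem fails across a flat interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two convex, uniformly elliptic, constant-coefficient operators and a $C^1$ function, homogeneous of degree less than two, which solves one equation on each side of a hyperplane. Solutions of convex transmission problems therefore need not be piecewise $C^{1,1}$, or even $C^{1,\alpha}$ for all $\alpha<1$. As consequences, $W^{2,p}$ regularity fails for large $p$ for Bellman equations whose coefficients jump across one hyperplane, and flat free boundaries in two-phase problems with two concave operators need not be $C^{1,1}$.

## 1. Introduction

The basic fully nonlinear transmission problem is
$$
F^+(D^2u)=0\ \text{ in }\{x_n>0\},\qquad F^-(D^2u)=0\ \text{ in }\{x_n<0\},\qquad u^+_{x_n}=u^-_{x_n}\ \text{ on }\{x_n=0\},\tag{T}
$$
with $F^\pm$ uniformly elliptic. It is also the linearization of two-phase free boundary problems at flat points.

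**Known results.** De Silva, Ferrari and Salsa [3, 4] proved piecewise $C^{1,\alpha}$ regularity for (T), for some small $\alpha$. This was extended to curved interfaces by Soria-Carro and Stinga [16], to parabolic equations by Jesus and Soria-Carro [10], and to nonlinear oblique transmission conditions by Erneta [8].

For one convex or concave operator, the Evans–Krylov theorem gives $C^{2,\alpha}$ regularity [1], and this persists under Dirichlet, Neumann and oblique boundary conditions [1, 12, 13]. Soria-Carro and Stinga [16] proved piecewise $C^{2,\alpha}$ estimates for transmission problems when $F^+=F^-$ is concave. For two different *linear* operators, piecewise second derivative estimates hold in great generality [7].

The case of two different convex operators has remained unresolved. Erneta [8, §1.1] states piecewise $C^{1,1}$ regularity for convex transmission problems as an open question. The answer is negative.

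**Theorem A.** *There exist $n$, $\nu\in(0,\frac14)$, convex, positively $1$-homogeneous, uniformly elliptic operators $F^\pm$, and a function $u\in C^{1,1-\nu}_{\rm loc}(\mathbb R^n)$, homogeneous of degree $2-\nu$, such that:*

1. *$u$ is $C^{10}$ in each closed half-space away from the origin, and solves (T) classically, hence in the viscosity sense;*
2. *$u>0$ on $\{x_n=0\}\setminus\{0\}$, and $c|x|^{-\nu}\le |D^2u|\le C|x|^{-\nu}$.*

*In particular, $u$ is not $C^{1,\alpha}$ from either side for any $\alpha>1-\nu$.*

Changing signs gives concave operators, and adding variables gives singular solutions in all higher dimensions. Thus the hypothesis $F^+=F^-$ in the $C^{2,\alpha}$ theory of [16] cannot be removed.

Linear equations with coefficients measurable in one variable have $W^{2,p}$ estimates for all $2\le p<\infty$ [11]. Convex equations with VMO coefficients have them for all $n<p<\infty$ [6]. These two theories have no common extension.

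**Corollary.** *There is a uniformly elliptic Bellman equation $\sup_\omega a^{ij}_\omega(x)u_{ij}=0$, with every $a_\omega$ constant in each half-space $\{\pm x_n>0\}$, having a strong solution which lies in $W^{2,p}_{\rm loc}$ exactly when $p<n/\nu$.*

Flat free boundaries in fully nonlinear two-phase problems are $C^{1,\alpha}$ [3]. De Silva, Ferrari and Salsa [5] proved that they are $C^{2,\alpha}$ for linear operators, and posed higher regularity for fully nonlinear operators as an open problem. It fails when the phases carry different concave operators.

**Theorem B.** *With $n,\nu$ as above, there are concave uniformly elliptic operators $G^\pm$ and a function $v$, of class $C^1$ near $0$, with $v(0)=0$ and $\nabla v(0)=e_n$, such that classically*
$$
G^+(D^2v)=0\ \text{ in }\{v>0\},\qquad G^-(D^2v)=0\ \text{ in }\{v<0\},\qquad |\nabla v^+|=|\nabla v^-|\ \text{ on }\{v=0\}.
$$
*The free boundary is a graph $x_n=\gamma(x')$ with $c|x'|^{2-\nu}\le\gamma(x')\le C|x'|^{2-\nu}$.*

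Rescaling makes this free boundary arbitrarily flat. We do not normalize $G^-(0)$, which may be viewed as a constant right-hand side.

The dimension and the ellipticity ratio in our examples are large, and $\nu$ is small. We do not determine the least possible dimension, and Theorem B does not address the case $G^+=G^-$.

**Idea of the proof.** As in the nonconvex examples of Nadirashvili and Vlăduţ [14], we construct the function first and read the operators off its Hessians. Here the Hessians on each side must lie in convex position.

Write $x=(y,z,s)$ with $s=x_n$. Until the last step, the upper equation involves only $(y,s)$ derivatives and the lower one only $(z,s)$ derivatives. The singularity is sustained by a loop.

- The lower equation ignores a term $|s|h(y)$ with $h$ a norm. This term gives Neumann data $-h$ to the upper side, where it creates a logarithmically unbounded Hessian (§3).
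- That Hessian lets the upper operator detect position. The operator can then sustain terms mixing $y$ and $z$ (§§4–5), by a mechanism related to Safonov's example [15].
- Mixed terms let the lower operator detect $y$ (§6) and supply a tiny source, convex in $y$. Over very many scales this source rebuilds $|s|h(y)$ (§7).

Anisotropy in complementary variables also appears in Fernández-Real's examples [9] of $C^{2,\alpha}$ solutions that are not $C^{2,1}$; compare [2]. Our proofs use only standard linear elliptic theory.

## 2. Conventions and strictly convex pairs

Fix a large integer $d\ge300$, and put $k=100d$, $J=20k$, $n=Jd+k+1$. Write
$$
y=(y_0,\dots,y_{J-1})\in(\mathbb R^d)^J,\quad z\in\mathbb R^k,\quad x'=(y,z),\quad X=(y,s),
$$
$$
r=|X|,\quad \theta=X/r,\quad \hat z=z/|z|,\quad \rho=|z|/r,\quad \ell=\log\rho .
$$
The *axis* is $\{X=0\}$, and $\mathcal N=\{r\le|z|,\ s\ge0\}$ is a cone around it. Let $\Delta_j$ be the Laplacian in $y_j$. For weights with $\sum\sigma_j=1$, set
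$$
L_\sigma=\partial_s^2+\sum_j\sigma_j\Delta_j,\qquad L=\partial_s^2+J^{-1}\Delta_y .
$$

Our initial functions are at least $C^{100}$, and the whole construction loses fewer than 50 derivatives. "Smooth" refers to this finite regularity. On a half-space it means smooth up to the boundary and away from the origin. Norms are taken on $1\le|x|\le2$.

A function is *log-homogeneous*, with *logarithmic part* $P$, if $P$ is a quadratic form and
$$u(ax)=a^2u(x)-a^2(\log a)P(x)\qquad(a>0).$$
For a linear map $m$ on symmetric matrices write $m[u]=m(D^2u)$. This is $0$-homogeneous when $m[P]=0$.

**Definition.** Let $\Sigma$ be a compact manifold, possibly with corners. Let $m$ be a $C^2$ immersion of $\Sigma$ into a Euclidean space, and let $g\in C^2(\Sigma)$. The pair $(m,g)$ is *strictly convex with slope $b$* if $b$ is continuous on $\Sigma$ and, for every $x$, the function
$$\Psi_x=g-b(x)\cdot m$$
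has a critical point at $x$ with positive definite Hessian, and $\Psi_x(\bar x)>\Psi_x(x)$ for all $\bar x\ne x$.

Slopes can be patched by partitions of unity. The property is also stable under perturbation.

**Lemma 1.** *Let $(m,g)$ be strictly convex with slope $b$, and let $C^2$ pairs $(m_i,g_i)$ converge to it in $C^1$. Suppose that, for some $B>\max|b|$, each point has a chart in which*
$$
D^2(g_i-g)[v,v]\ge B\,\big|D^2(m_i-m)[v,v]\big|-o(1)|v|^2 .
$$
*(This holds if the convergence is in $C^2$.) Then $(m_i,g_i)$ is strictly convex for large $i$, with slopes $b_i\to b$ uniformly.*

*Proof.* Since $m$ is an immersion, $b_i\cdot dm_i=dg_i$ has continuous solutions $b_i\to b$. In a chart,
$$D^2(g_i-b_i(x)\cdot m_i)\ge D^2\Psi_x-o(1)\ge c$$
on a neighborhood of $x$ of uniform size. Outside that neighborhood $\Psi_x-\Psi_x(x)\ge c$, which survives uniform convergence. ∎

## 3. A function whose Hessian detects position

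Let $\xi$ be uniformly distributed on $(S^{d-1})^J$, and put $\eta=\xi\cdot y$, $\zeta=s+i\eta$. As in F. John's plane-wave solutions of ultrahyperbolic equations,
$$\Delta_j\,\mathbb E f(\eta,s)=\mathbb E f_{\eta\eta}(\eta,s)$$
is independent of $j$. For $s\ge0$ define
$$
U=\tfrac12\mathbb E\operatorname{Re}(\zeta^2\log\zeta),\qquad \Lambda=\mathbb E\log|\zeta|,\qquad P_0=\frac{|y|^2}{2d}-\frac{s^2}2 .
$$
Then $L_\sigma U=0$ for all $\sigma$, and $U$ has logarithmic part $P_0$. Moreover
$$
U_s(y,0)=-\tfrac\pi2\mathbb E|\eta|,\qquad U_{ss}=\Lambda+\tfrac32,\qquad -D_yU_s=\mathbb E[\xi\arg\zeta]. \tag{3.1}
$$

These functions are smooth for $X\ne0$. Indeed, $\mathbb Ee^{i\xi\cdot y}$ and its derivatives are $O(|y|^{-(d-1)/2})$. So the density of $\eta$ is jointly $C^{140}$ in $\eta$ and $y\neq0$. Since $\partial_s\log\zeta=-i\partial_\eta\log\zeta$, integration by parts moves all derivatives onto that density.

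**Lemma 2.**

(a) *The map $p_0=-D_yU_s$ is a diffeomorphism from $\{|X|=1,\ s\ge0\}$ onto a compact convex set $K$.*

(b) *There is a smooth log-homogeneous $V(X)$, with logarithmic part a multiple of $P_0$, such that $\Delta_jV$ is independent of $j$ and $V_s=c_0U_s$ on $\{s=0\}$, with $c_0>0$. The function $S=-LV$ is at least $3$, is invariant under rotations and permutations of the blocks $y_j$, and has positive definite Hessian as a function on $K$.*

*Proof.* (a) Let
$$\Gamma(y)=\mathbb E\big[\eta\arctan\eta-\tfrac12\log(1+\eta^2)\big],\qquad h(y)=\tfrac\pi2\mathbb E|\eta|.$$
For $s>0$ we have $p_0=\nabla\Gamma(y/s)$. Since $D^2\Gamma>0$, this is a diffeomorphism onto an open convex set, on which $p\cdot v<h(v)$ for all $v\neq0$.

For $s=0$ we have $p_0=\nabla h(y)$, and $D^2h=\pi\mathbb E[\xi\otimes\xi\,\delta(\eta)]$ is positive definite on $y^\perp$. To see this, suppose $v\cdot\xi=0$ whenever $y\cdot\xi=0$. Taking all $\xi_j\perp y_j$ gives $v_j=c_jy_j$. Varying the numbers $\xi_j\cdot y_j$ with zero sum then gives $v\parallel y$.

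Hence $p_0$ is injective on the boundary as well. It is an immersion there because $y\cdot\partial_sp_0=-\mathbb E[\eta^2/|\zeta|^2]\to-1$ as $s\to0$.

(b) For small $\varepsilon_0>0$ put
$$
V=\frac{U(\varepsilon_0y,s)}{1-\varepsilon_0^2}-\tfrac14\mathbb E\big[|\zeta|^2\log|\zeta|\big]-\tfrac74s^2 .
$$
Then $S=3+\Lambda(y,s)-\Lambda(\varepsilon_0y,s)$, and only convexity needs proof.

Parametrize rays by $p\in K$, and normalize $X(p)$ by $\Lambda(X(p))=0$. The Legendre transform of $\Gamma$ is $\Gamma^*=-\log s(p)$, so $\nabla s(p)=-y(p)$. By (a), $-D^2s=Dy$ is positive definite on the tangent spaces $y^\perp$ of $\partial K$. Therefore
$$-D^2s\ge cI-C\,y\otimes y\quad\text{near }\partial K.$$

The law of $\eta$ is symmetric and log-concave, hence a mixture of uniform laws on intervals $[-a,a]$ with $a\le C|y|$. For such a uniform law, $\Lambda_s=a^{-1}\arctan(a/s)$ and $-\Lambda_{ss}=(s^2+a^2)^{-1}$. Thus $\Lambda_s\ge c/|X|$ and $-\Lambda_{ss}\ge c/|X|^2$.

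Put $\varrho=s+\varepsilon_0|y|$. Near $\partial K$ we have $\varepsilon_0\le C\varrho$, and the chain rule applied to $S=3-\Lambda(\varepsilon_0y,s)$ gives
$$
D^2S[v,v]\ge\frac c\varrho|v|^2+\Big(\frac c{\varrho^2}-\frac C\varrho\Big)(y\cdot v)^2-\frac C\varrho|y\cdot v||v|-C|v|^2 .
$$
This is positive for $\varrho\le\varrho_0$, with $\varrho_0$ independent of $\varepsilon_0$. On $\{s\ge\varrho_0/2\}$, $S\to3+\Gamma^*$ in $C^2$ as $\varepsilon_0\to0$. ∎

From now on we use $p_0$ to regard $\theta$ as a point of $K$. We also set
$$
p[u]=-D_yu_s,\qquad T_j[u]=\Delta_ju-J^{-1}\Delta_yu,\qquad m^+=(p,T).
$$
Thus $p[U]=\theta$ and $T[U]=T[V]=0$.

## 4. The mixed term

Put $Q_j=\dfrac{|y_j|^2}{2d}-\dfrac{r^2}{2J(d+1)}$, so that $L_\sigma Q_j=\sigma_j-\frac1J$.

**Lemma 3.** *There is a function $w$, smooth for $X\ne0$, even in $s$, and log-homogeneous with logarithmic part $c_2|z|^2$, $c_2>0$, with the following properties.*

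(a) *There are continuous positive weights $\sigma(\theta,z)$, with $\sigma_0>1/J$, such that $\bar z\mapsto-(L_{\sigma(\theta,z)}w)(\theta,\bar z)$ has a strict, nondegenerate global minimum at $\bar z=z$. The map $z\mapsto T[w](\theta,z)$ is an immersion. Here $r=1$.*

(b) *For $\ell\ge1$,*
$$w=-\ell Q_0+cr^2+c_3\sum_{j=1}^k\hat z_jQ_j+Z(z)+r^2w_1(\theta,\ell),$$
*where $c_3>0$, and $w_1$ and its derivatives are $O(e^{-3\ell/2})$.*

(c) *For large $\ell$, the function $g_1=-L(r^2w_1)$ satisfies $-\partial_\ell g_1\ge ce^{-3\ell/2}$ and $\partial_\ell^2g_1\ge ce^{-3\ell/2}$. Also $-Lw(\theta,\bar z)>-Lw(\theta,z)$ whenever $\ell\ge2$ and $\bar\ell<\ell$.*

*Proof.* **Definition of $w$.** Primes denote $d/d\ell$. For $f=f(\ell)$ set
$$
Y_j[f]=\frac{|y_j|^2}{2d}f,\qquad I[f]=\frac1{d+1}\int_0^r\lambda f\Big(\log\frac{|z|}\lambda\Big)d\lambda .
$$
Let $\omega_j=|y_j|^2/r^2$ and $\alpha=\sum\sigma_j\omega_j+s^2/r^2$. Direct computation gives
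$$L_\sigma Y_j[f]=\sigma_j\mathsf A_jf-\omega_j\mathsf Bf,\qquad L_\sigma I[f]=\mathsf Cf,$$
where
$$
\mathsf A_jf=f-\frac{2\omega_j}df',\qquad \mathsf Bf=\frac{(d+1-2\alpha)f'-\alpha f''}{2d},\qquad \mathsf Cf=f-\frac{\alpha f'}{d+1}.
$$

Put $\gamma=1/(10J)$. We will take $\beta>0$ small and then $\rho_0>0$ small. We use three profiles.

- Let $\varphi=\frac23\log(1+e^{3\ell/2})$. Let $\tilde\varphi$ be $\varphi$ times a fixed cutoff in $\rho/\rho_0$, equal to $0$ for $\rho\le\rho_0/4$ and to $1$ for $\rho\ge\rho_0/2$.
- Let $q>0$ be smooth, equal to $e^\ell$ for $\ell\le0$, constant for $\ell\ge1$, with $q'/q$ nonincreasing. It is fixed independently of $d$.
- Let $E=q$ for $\rho\ge\rho_0$ and $E=\rho_0E_0(\rho/\rho_0)$ for $\rho\le\rho_0$. Here $E_0$ is smooth and even, $E_0(\rho)=\rho$ for $\rho\ge1$, and its second derivative is nonincreasing on $[0,\infty)$ and a positive constant on $[0,\frac34]$.

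Define
$$
w=-Y_0[\tilde\varphi]+\tfrac1JI[\tilde\varphi+\tilde\varphi']+\beta\Big\{\sum_{j=1}^k\hat z_j\big(Y_j[q]-\tfrac1JI[q]\big)-\gamma I[E]\Big\}+Z(z).
$$
Near $z=0$, the only nonsmooth terms preceding $Z$ are a multiple of $|z|\sum z_j$ and $-c_2|z|^2\log(r/|z|)$, with $c_2>0$. We take $Z=c|z|\sum z_j-c_2|z|^2\log|z|$ to cancel their singular parts. Property (b) follows from $\varphi=\ell+O(e^{-3\ell/2})$.

Fix $\theta$, put $r=1$, and for now treat $\alpha\in[0,1]$ as an independent parameter. Arrows denote components $1,\dots,k$. Then
$$
-L_\sigma w=\tilde G_0-\sigma_0\tilde m_0+\beta(G_1-\vec\sigma\cdot\vec m),\tag{4.1}
$$
where
$$
m_0=-\mathsf A_0\varphi,\qquad G_0=-\omega_0\mathsf B\varphi-\tfrac1J\mathsf C(\varphi+\varphi'),
$$
$$
m_j=\hat z_j\mathsf A_jq,\qquad \sigma_j^*=\frac{\omega_j\mathsf Bq+\mathsf Cq/J}{\mathsf A_jq},\qquad G_1=\vec\sigma^{\,*}\cdot\vec m+\gamma\,\mathsf CE .
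$$
Tildes mean that $\varphi$ is replaced by $\tilde\varphi$.

**Two sources of convexity.** The ratio $a=\varphi''/\varphi'$ decreases from $\frac32$ to $0$, and $\varphi'''/\varphi'=2a^2-\frac32a$. So $\sigma_0^*:=G_0'/m_0'$ is a rational function of $a$. It equals $1/J$ at $a=0$, and
$$
\sigma_0^*=\frac{\omega_0a}2+\frac{1+a}J+O\Big(\frac{\omega_0+1/J}d\Big)\quad\text{in }C^1\big([0,\tfrac32]\big),\tag{4.2}
$$
with an absolute constant. For large $d$ we have $(\sigma_0^*)'<0$ and $m_0'<0$. Therefore
$$
D_0(\ell,\bar\ell):=\int_\ell^{\bar\ell}\big(\sigma_0^*(\lambda)-\sigma_0^*(\ell)\big)m_0'(\lambda)\,d\lambda
$$
is positive for $\bar\ell\ne\ell$, and locally at least $c|\ell-\bar\ell|^2$.

For $\ell\ge1$ we have $\partial_\ell(-Lw)=(\sigma_0^*-\frac1J)m_0'$. For all $z$, $-Lw$ differs from the decreasing function $G_0-m_0/J$ by $O(\beta+\rho_0^{3/2})$. Together with (4.2), this proves (c).

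Next, $\mathsf CE$ is a convex radial function on $\{|z|\le1\}$, because
$$\partial_\rho^2\mathsf CE=\Big(1-\frac{2\alpha}{d+1}\Big)E_{\rho\rho}-\frac{\alpha\rho}{d+1}E_{\rho\rho\rho}\ge\tfrac12E_{\rho\rho}.$$
Its Hessian is at least $c/\rho_0$ on $\{|z|\le\frac34\rho_0\}$ and is positive in angular directions elsewhere. Write
$$\mathfrak B(z,\bar z)=\mathsf CE(\bar z)-\mathsf CE(z)-\nabla\mathsf CE(z)\cdot(\bar z-z).$$

**Choice of weights.** For $1\le j\le k$ put
$$
\sigma_j=\sigma_j^*+\gamma\hat z_j\frac{\mathsf Cq}{\mathsf A_jq}\quad(\rho\ge\rho_0),\qquad
\sigma_j=\sigma_j^*+\frac{\gamma\,\partial_{z_j}\mathsf CE}{1-2\omega_j/d}\quad(\rho\le1).
$$
The formulas agree on the overlap. Let $D_1$ be the increment of $G_1-\vec\sigma(z)\cdot\vec m$ from $z$ to $\bar z$. If $\rho,\bar\rho\le1$, then $D_1=\gamma\mathfrak B$. If $\rho,\bar\rho\ge\rho_0$, then
$$
D_1=\gamma\,\mathsf Cq(\bar\ell)\,(1-\hat z\cdot\hat{\bar z})+\vec m(\bar z)\cdot\big(\vec\sigma(\bar\ell,\hat z)-\vec\sigma(\ell,\hat z)\big).\tag{4.3}
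$$

Let $\iota=\vec m\cdot\partial_\ell\vec\sigma/m_0'$ for $0\le\ell\le1$, and $\iota=0$ otherwise. Set
$$\sigma_0=\sigma_0^*(\ell^\vee)+\beta\iota,\qquad \ell^\vee=\max\big(\ell,\log(\rho_0/2)\big).$$
Finally, for $\rho<\rho_0/2$, add to $\vec\sigma$ the vector $\vec v/\beta$ determined by $\vec v\cdot d\vec m=d\tilde G_0-\sigma_0d\tilde m_0$. Here $\vec v=O(\rho_0^{1/2})$.

With the weights frozen at $z$, the increment of (4.1) from $z$ to $\bar z$ is
$$
\mathcal D=D_0(\ell^\vee,\bar\ell^\vee)+\beta\big\{D_1-\iota(z)(\tilde m_0(\bar z)-\tilde m_0(z))\big\}+\mathcal E,
$$
where $\mathcal E$ comes from the cutoff and from $\vec v$. It vanishes if $\rho,\bar\rho\ge\rho_0/2$. For $\rho\le2\rho_0$, the $j$th derivatives of $\tilde G_0$ and $\tilde m_0$ in $z$ are $O(\rho_0^{3/2-j})$. Taylor's formula therefore gives
$$
|\mathcal E|\le C\rho_0^{1/2}\begin{cases}\min\{|z-\bar z|^2/\rho_0,\ |z-\bar z|,\ 1\},&\rho<\rho_0/2,\\ \min\{|z-\bar z|^2/\rho_0,\ \rho_0\},&\bar\rho<\rho_0/2\le\rho.\end{cases}
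$$
So $|\mathcal E|\le C\rho_0^{1/2}$ always, and $|\mathcal E|\le C\rho_0^{1/2}\mathfrak B$ when $\rho,\bar\rho\le1$.

Write $A=|\ell-\bar\ell|$ and $B=|\hat z-\hat{\bar z}|$. There are four cases.

1. If $\ell,\bar\ell\le0$, then $\mathcal D\ge D_0+\frac12\beta\gamma\mathfrak B$.
2. If $\ell,\bar\ell\ge1$, then $\mathcal D=D_0+c\beta\gamma B^2$.
3. If $\ell,\bar\ell\in[-1,2]$, then (4.3) and the choice of $\iota$ give $\mathcal D\ge cA^2+\beta(c\gamma B^2-CA^2-CAB)$.
4. Otherwise the interval between $\ell$ and $\bar\ell$ contains $[-1,0]$ or $[1,2]$. Then $D_0\ge c(1+|\iota|\,|\tilde m_0(\bar z)-\tilde m_0(z)|)$, while $|D_1|\le C$.

The constants are independent of $\beta$ and $\rho_0$. For small $\beta$, and then small $\rho_0$, the point $z$ is thus a strict nondegenerate global minimum.

**Determining $\alpha$.** Since $q''\le q'$, we have $\mathsf Bq\ge0$. For large $d$ the formulas above give
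$$\frac1{2J}\le\sigma_j\le\frac45\omega_j+\frac3J\quad(0\le j\le k),\qquad \sigma_0>\frac1J.$$
These weights have sum less than $1$. Divide the remainder equally among the indices $j>k$.

All the weights are affine in $\alpha$. So $\alpha\mapsto\sum\sigma_j(\alpha)\omega_j+s^2/r^2$ is an affine map of $[0,1]$ into $(0,1]$. Its unique fixed point is continuous in $(\theta,z)$ and gives the weights in (a).

The map $(\tilde m_0,\vec m)$ is an immersion and does not depend on $\alpha$. By perturbing the weights before taking the fixed point, we can therefore give $d_z(L_\sigma w)$ any small value at $z$. Since $L_\sigma=L+(\sigma-\frac1J)\cdot T$, it follows that $d_zT[w]$ is injective. ∎

## 5. The upper half-space

We now combine $U$, $V$ and $w$, and arrange that the equation is exactly $Lu=0$ near the axis.

We write a slope for $m^+$ as $b=(b_p,\sigma-\frac1J)$, so that $L+b\cdot m^+=L_\sigma+b_p\cdot p$. We call $b$ *elliptic* if $L+b\cdot m^+$ is elliptic in $X$. Put $b_0=\sigma_0-\frac1J$.

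Fix a convex nondecreasing $\chi\in C^{100}(\mathbb R)$ with
$$\chi=0\ \text{ on }(-\infty,-1],\qquad \chi(\lambda)=(\lambda+1)^{101}\ \text{ on }[-1,-\tfrac12],\qquad \chi(\lambda)=\lambda\ \text{ for }\lambda\ge1.$$
Given $\mu,\ell_*>0$, let $\Sigma$ be the part $\{\ell\le\ell_*\}$ of the closed upper half-sphere of $\mathbb R^n$. A $0$-homogeneous pair $(m,g)$ is *good* if there is a function $\Phi$ on $\Sigma$ such that:

- **(G1)** $(m,\mu\Phi)$ is strictly convex on $\Sigma$, with an elliptic slope $b$;
- **(G2)** $g=\mu\chi(\Phi)$ on $\Sigma$ and $g=0$ off $\Sigma$, with $\Phi>1$ for $\ell\le0$ and $\Phi<-1$ for $\ell=\ell_*$;
- **(G3)** $\mu\Phi(x)+b(x)\cdot(m(\bar x)-m(x))<-\mu$ for $x\in\Sigma$ and $\bar\ell\ge\ell_*$.

**Proposition 4.** *For suitable $\mu,\ell_*$ there is a function $u_2=W+\tilde u$ on $\{s\ge0\}$ such that:*

1. *$W=U(\mathsf Dy,s)+\mu c_0U(y,s)$, with $\mathsf D$ a positive diagonal matrix, and $LW=0$;*
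2. *$\tilde u$ is log-homogeneous and smooth, including on the axis, and $\tilde u_s=0$ on $\{s=0\}$;*
3. *the logarithmic part of $u_2$ is a positive combination of $P_0$ and $|z|^2$;*
4. *the pair $(m^+[u_2],-Lu_2)$, defined off the axis, is good, and $b\cdot m^+[P_W]<0$ on $\Sigma$, where $P_W$ is the logarithmic part of $W$.*

*Proof.* We choose successively large numbers $\ell_0<\ell_1<\ell_2$, a small $\mu$, and a small $\vartheta$. Put $\kappa=\mu^2$ and $\ell_*=1/\vartheta$.

**Step 1: bounded $\ell$.** Let $\mathsf D$ multiply $y_j$ by $(1-\kappa(\delta_{j0}-1/J))^{1/2}$. Then $LW=0$ and $b\cdot m^+[P_W]=-\kappa b_0$. Set
$$
u_1=U(\mathsf Dy,s)+\mu V+\kappa(w-Q_0\log r-cs^2).
$$
By Lemma 3(b), we can choose $c$ so that $-Lu_1=\mu S+\kappa g_1$ for $\ell\ge1$. Note that $\partial_s(u_1-W)=0$ on $\{s=0\}$.

We can also write $u_1=U+\mu V+\kappa(w+w_2)$, where $w_2=w_2(X)$ is bounded in smooth norms as $\kappa\to0$. The logarithmic part of $w_2$ is a multiple of $P_0$, because
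$$Q_0=\frac{|y_0|^2}{2d}-\frac{|y|^2}{2dJ}+\frac{P_0}{J(d+1)}.$$
This gives item 3 for $u_1$.

On $\{\ell\le\ell_2\}=K\times\{|z|\le e^{\ell_2}\}$, the pair $(m^+[u_1],-Lu_1)$ has $\Psi_x=\mu\Psi_1(\bar\theta)+\kappa\Psi_2(\bar\theta,\bar z)$, where
$$
\Psi_1=S-\mu^{-1}b_p\cdot(\bar\theta+\mu p[V]),\qquad \Psi_2=-L_\sigma(w+w_2)-b_p\cdot p[w+w_2].
$$
Divide the $\theta$-components of $d\Psi_x(x)=0$ by $\mu$ and the $z$-components by $\kappa$. The result is an $O(\mu)$ perturbation of the surjective linear system $\mu^{-1}b_p=\nabla S(\theta)$, $d_zL_\sigma w=0$. So it has a continuous solution
$$\mu^{-1}b_p=\nabla S(\theta)+O(\mu),\qquad \sigma=\sigma(\theta,z)+O(\mu).$$
This slope is elliptic. Varying first $z$ and then $\theta$, and using Lemmas 1–3, we obtain
$$
\Psi_x(\bar x)-\Psi_x(x)\ge c\kappa|z-\bar z|^2+c\mu|\theta-\bar\theta|^2-C\kappa|z-\bar z||\theta-\bar\theta|,
$$
with the corresponding bound for the Hessian at $x$. As $\kappa=\mu^2$, the pair is strictly convex on $\{\ell\le\ell_2\}$.

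**Step 2: removing the source near the axis.** Fix a smooth function $e$ on $\mathbb R$, constant near $\pm\infty$, such that

- $e\ge0$ on $(-\infty,0]$ and $e(0)=0$;
- $e'\le-1$ and $e''\ge1$ on $[0,1]$;
- $e\le-3-\max S$ on $[1,\infty)$.

Define $f=e(\vartheta\ell)$ for $\ell\le1$, and
$$f=\chi\big(S+\mu g_1+e(\vartheta\ell)\big)-S-\mu g_1\qquad\text{for }\ell\ge1.$$
The formulas agree near $\ell=1$. Up to an error $O(e^{-3\ell/2})$ supported in $\{\ell\ge c/\vartheta\}$, $f$ equals $f_0=\chi(S+e(\vartheta\ell))-S$.

We solve $Lv=-f$, with $v_s=0$ on $\{s=0\}$, for $|z|=1$. Take a bump function $\upsilon$ of integral one. Let $v_a$ be the decaying Neumann potential of $f\,\upsilon(\ell-a)$. It is even in $y$, and near $0$ it is even in $s$. Let $q_a$ be its quadratic Taylor term at $0$, and set
$$
v=\int_{\mathbb R}\big(v_a-v_a(0)-\mathbf 1_{a<0}\,q_a\big)\,da .
$$
The integral converges by scaling. As $\vartheta\to0$, $v\to0$ in $C^4$ on bounded intervals of $\ell$.

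For the source $f_0$, the polynomial $q_a$ is $L$-harmonic and invariant under block rotations and permutations. It is therefore a multiple of $P_0$, and $m^+[q_a]=0$. Consequently $m^+[v_a]=O(e^{-|\ell-a|})$, with derivatives. So the map $f_0\mapsto m^+[v]$ is bounded from $C^3$ to $C^2$ on the cylinder of $(\theta,\ell)$, and it commutes with $\partial_\ell$. The error $f-f_0$ contributes $O(e^{-c/\vartheta})$. Hence
$$
|\partial_\theta^i\partial_\ell^j\,m^+[v]|\le C\vartheta^j\qquad(i+j\le2).\tag{5.1}
$$

Set $u_2=u_1+\mu\,\upsilon_1(\ell)|z|^2v(X/|z|)$, where $\upsilon_1=0$ for $\ell\le1$ and $\upsilon_1=1$ for $\ell\ge2$. Put
$$\Phi=-Lu_2/\mu\quad(\ell\le2),\qquad \Phi=S+\mu g_1+e(\vartheta\ell)\quad(\ell\ge2).$$
Then (G2) holds. Near the axis, $\tilde u=u_2-W$ is locally bounded and $L$-harmonic, with zero Neumann data. Its singularity is therefore removable. Its dependence on $z$ is explicit, by scaling and Lemma 3(b), so it is jointly smooth. Items 1–3 follow.

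By Lemma 1, $(m^+[u_2],\mu\Phi)$ is strictly convex on $\{\ell\le\ell_2\}$. Call the resulting slopes the *near slopes*.

**Step 3: large $\ell$.** On the convex domain $K\times[\ell_0,\ell_*]$ consider slopes of the form
$$b\cdot m^+=b_p\cdot p+b_0T_*,\qquad T_*=\Delta_0-\Delta_{J-1}.$$
By Lemma 3(b), the following functions do not depend on $\hat z$:
$$
\begin{aligned}
\mu\Phi&=\mu S+\mu e(\vartheta\ell)+\kappa g_1,\\
p[u_2]&=\theta+\mu\,p_1(\theta)+\kappa O(e^{-3\ell/2})+\mu\,p[v],\\
T_*u_2&=-\kappa\ell+\kappa\,t_1(\theta)+\kappa O(e^{-3\ell/2})+\mu\,T_*v .
\end{aligned}
$$
Here $p_1$ and $t_1$ are bounded in $C^2$, and all constants are independent of the parameters being chosen. By (5.1) and Lemma 3(c), the equations $d\Psi_x(x)=0$ have a unique solution, and
$$
|b_p|\le C\mu,\qquad \kappa b_0\asymp\kappa e^{-3\ell/2}+\mu\vartheta .\tag{5.2}
$$
Call these the *far slopes*. Their component $b_0$ is positive and small, so they are elliptic. At every point $(\bar\theta,\bar\ell)$ of the domain,
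$$
D^2_\theta\Psi_x\ge c\mu,\qquad \partial_\ell^2\Psi_x\ge c(\kappa e^{-3\bar\ell/2}+\mu\vartheta^2),\qquad
|\partial_\ell D_\theta\Psi_x|\le C\kappa e^{-3\bar\ell/2}+C(\mu+b_0)\mu\vartheta .
$$
Thus $\Psi_x$ has positive definite Hessian in $(\bar\theta,\bar\ell)$ throughout the domain.

We use far slopes for $\ell\ge\ell_1$ and near slopes for $\ell\le\ell_1+1$. Two kinds of pairs remain to be checked.

*Case $\ell\ge\ell_1$, $\bar\ell\le\ell_0$.* Compare $\bar x$ with a point $\check x$ having the same $\bar\theta$ and $\ell(\check x)=\ell_0+1$. Lemma 3(c) gives
$$\Psi_x(\bar x)-\Psi_x(\check x)\ge\kappa\big(c(\ell_0)-C(\ell_0)(b_0+\mu)\big)-o_\vartheta(1).$$
This is positive for $\ell_1$ large, and $\Psi_x(\check x)>\Psi_x(x)$.

*Case $\ell\le\ell_1+1$, $\bar\ell\ge\ell_2$.* Now $b_0\ge c(\ell_1)>0$. Lemma 3(b) gives
$$\partial_\ell\Psi_x(\bar x)=\kappa\big(b_0+O(e^{-3\ell_2/2})\big)+O(\vartheta)>0$$
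for $\ell_2$ large. We already know that $\Psi_x>\Psi_x(x)$ on $\{\bar\ell=\ell_2\}$.

For (G3), its left side is at most $\mu\Phi(\bar x)\le-2\mu$ when $\bar\ell=\ell_*$. For $\bar\ell\ge\ell_*$, its $\bar\ell$-derivative is $-\kappa b_0+O(|b|\mu\vartheta)$. This is negative for near slopes, and by (5.2) also for far slopes.

Finally we make the far slopes strict in $\hat z$. For $1\le j\le k$,
$$(\Delta_j-\Delta_{J-1})u_2=\kappa c_3\hat z_j+\text{a function of }(\theta,\ell).$$
Add to $b(x)\cdot m^+$ a very small positive multiple of $\sum_j\hat z_j(x)(\Delta_j-\Delta_{J-1})$, and readjust $(b_p,b_0)$ to keep $d\Psi_x(x)=0$. The previous strict inequalities persist. Patching the near and far slopes on $\ell_1\le\ell\le\ell_1+1$ gives (G1) and (G3), with $b_0>0$. ∎

## 6. The lower half-space

Below the interface we use coordinates $(y,z,t)$, where $t=-\delta s\ge0$ and $\delta$ will be chosen in §7. Put $\Delta'=\Delta_z+\partial_t^2$, and let $m^-[\psi]$ be the trace-free part of $D_z^2\psi$.

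**Lemma 5.** *Let $\phi(x')$ be smooth and log-homogeneous with logarithmic part $Q$, and let $f$ be smooth and $0$-homogeneous on $\{t\ge0\}$. There is a smooth log-homogeneous $\psi$ with $\Delta'\psi=f$ and $\psi|_{t=0}=\phi$. Its logarithmic part is $Q-\frac12(\Delta_zQ)t^2+t\,l(x')$, with $l$ linear. The solution depends linearly and continuously on the data, with the loss of one derivative.*

*Proof.* Subtracting $-(Q-\frac12(\Delta_zQ)t^2)\log|x|$ reduces us to $Q=0$. Write
$$f=\int_0^\infty f_*(x/\lambda)\frac{d\lambda}\lambda,\qquad \phi=\int_0^\infty\lambda^2\phi_*(x'/\lambda)\frac{d\lambda}\lambda,$$
with $f_*,\phi_*$ supported in $1\le|x|\le2$.

For each $y$, let $\psi_*(y,\cdot)$ be the decaying solution of the half-space Dirichlet problem with data $f_*,\phi_*$. It vanishes for $|y|>2$, and it and its derivatives are $O(|x|^{-k})$. Near $0$ it equals $t(c+l(x'))+O(|x|^3)$. Take
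$$
\psi=\int_0^\infty\Big[\lambda^2\psi_*(x/\lambda)-c\lambda t-\mathbf 1_{\lambda>1}\,t\,l(x')\Big]\frac{d\lambda}\lambda .
$$
Since $k>100$, this converges together with the derivatives in question. A change of variables gives the scaling law. ∎

**Proposition 6.** *There is an arbitrarily small smooth $2$-homogeneous function $v_0$, even in $s$ and with $Lv_0=0$ in $\mathcal N$, with the following property. The trace of $\tilde u+v_0$ on $\{s=0\}$ has a smooth log-homogeneous extension $\psi$ to $\{t\ge0\}$, with logarithmic part as in Lemma 5, such that $(m^-[\psi],-\Delta'\psi)$ is strictly convex on the closed half-sphere. The slope can be taken arbitrarily small.*

*Proof.* It suffices to find an extension $\psi_0$ with $\Delta'\psi_0=0$ for which $m=m^-[\psi_0]$ is an embedding of the half-sphere. Indeed, $(m,|m|^2)$ is then strictly convex with slope $2m$. Solve $\Delta'\psi_1=-|m|^2$ with zero trace. By Lemma 1, $\psi=\psi_0+\mu_1\psi_1$ works for small $\mu_1>0$, with slope $O(\mu_1)$.

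We obtain the embedding by Whitney's general position argument. For $\omega\in C_c^\infty((\mathbb R^k\setminus0)\times\mathbb R^{Jd})$ let
$$
\psi_\omega=\int\operatorname{Im}(\zeta^2\log\zeta)\,\omega(a,b)\,da\,db,\qquad \zeta=a\cdot z+b\cdot y+i|a|t .
$$
This function is $\Delta'$-harmonic and log-homogeneous, with $2$-homogeneous trace. It is smooth up to $t=0$, by integration by parts along $z\cdot\partial_a+y\cdot\partial_b$. Also
$$D_z^2\psi_\omega=2\int(a\otimes a)\arg\zeta\ \omega\,da\,db .$$

Consider the linear maps
$$\omega\mapsto m^-[\psi_\omega](x)-m^-[\psi_\omega](\bar x)\quad(x\ne\bar x),\qquad \omega\mapsto\partial_vm^-[\psi_\omega](x)\quad(0\neq v\perp x).$$
We claim that each has rank at least $\frac12k(k+1)-1-k$, which is at least $2n$. Suppose a trace-free matrix $B\neq0$ annihilates the range.

In the first case, $\arg\zeta(x)=\arg\zeta(\bar x)$ for almost every $(a,b)$. This forces $x=\bar x$, a contradiction.

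In the second case with $t>0$, we get $\operatorname{Im}(\zeta(v)/\zeta(x))=0$ almost everywhere, so $v\parallel x$, again a contradiction. If $t=0$, testing away from the hyperplane $\{a\cdot z+b\cdot y=0\}$ gives $v_t=0$. Then $\partial_v\arg\zeta$ is a measure whose support is that hyperplane. Hence $Ba\cdot a=0$ for all $a$ if $y\ne0$, and for all $a\perp z$ if $y=0$. Such matrices $B$ form a space of dimension at most $k$. This proves the claim.

The normalized secants, together with the unit tangent vectors, form a compact set. So finitely many $\psi_\omega$ already give rank at least $2n$ everywhere, and this property survives $C^3$-small changes of these functions. By Weierstrass approximation and Lemma 5, we may assume that their traces $\phi$ are polynomials in $y$ on $\{|y|\le2|z|\}$. On that cone the finite sum
$$\sum_i\frac{(-1)^is^{2i}}{(2i)!}\,(J^{-1}\Delta_y)^i\phi$$
is an even $L$-harmonic extension of $\phi$. Outside $\mathcal N$ we patch it with any even homogeneous extension.

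Now extend $\tilde u|_{s=0}$ harmonically by Lemma 5, and add a linear combination of these finitely many functions. The coefficients for which $m^-$ is not an injective immersion lie in $C^1$ families, with at most $2n-2$ parameters, of affine subspaces of codimension at least $2n$. They form a null set, so arbitrarily small coefficients work. ∎

## 7. Gluing

Let $\mathsf R(a,b)>0$ be smooth and $1$-homogeneous, equal to $b$ for $a\le4b$ and to $a$ for $a\ge5b$. Put $R=\mathsf R(r,|z|)$ above the interface and $R=\mathsf R(|y|,|(z,t)|)$ below it. The two definitions agree on the interface and have zero normal derivative there. Below the interface put $R_1=R+t$.

**Matching the normal derivative of $\psi$.** We need a smooth log-homogeneous $v_1$ on $\{s\ge0\}$ with $\partial_sv_1=-\psi_t$ on the interface and $Lv_1=0$ in $\mathcal N$. Subtracting $s\,l(x')\log R$ leaves $1$-homogeneous Neumann data. For each unit $z$, cut these data off outside $|y|\le3$ and take the Neumann potential. Extend by homogeneity, and patch outside $\mathcal N$ with any function having the right normal derivative, using cutoffs even in $s$.

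The trace of $v_1$ is $2$-homogeneous. Let $\tilde v_1$ be a smooth $2$-homogeneous extension of it that is even in $t$.

**Smoothing $W$.** For small $\tau>0$ put $h(\lambda)=\tau(1+\sqrt\lambda)$, and define $\lambda_0$ by $\int_{\lambda_0}^1h\,d\lambda/\lambda=1$. Set
$$
\mathcal W(y,s)=\int_{\lambda_0}^1W(y,s+\lambda)\,h(\lambda)\frac{d\lambda}\lambda ,
$$
$$
W^+=R^2\mathcal W(X/R)-P_W\log R,
$$
$$
W^-=R^2\mathcal W(y/R,0)-P_W(y,0)\log R-\frac t\delta R_1\mathcal W_s(y/R_1,0).
$$
Define
$$
u=\begin{cases}W^++\tilde u+v_0+\delta v_1,&s\ge0,\\ W^-+\psi+\delta\tilde v_1,&s\le0.\end{cases}\tag{7.1}
$$

This function is smooth on each side, including on the axis, and $C^1$ across the interface. It is log-homogeneous on each side. Its logarithmic parts $P^\pm$ form a $C^1$ function $P$ that is positive definite on the interface, and
$$LP^+=0,\qquad \Delta'P^-=0,\qquad m^-[P^-]=0,\qquad P^+_{ss}<0,\qquad P^-_{tt}<0.$$
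Put $\varpi^+(M)=M_{ss}/P^+_{ss}$ and $\varpi^-(M)=M_{tt}/P^-_{tt}$. Since $m^+[P^+]=O(\delta)$, we replace $m^+$ by the nearby map $m^+-m^+[P^+]\varpi^+$, which annihilates $D^2P^+$.

**Proposition 7.** *If $v_0$, the slope in Proposition 6, $\delta$ and $\tau$ are chosen small in this order, then $(m^+[u],-Lu)$ is good on the whole closed upper half-sphere, and $(m^-[u],-\Delta'u)$ is strictly convex on the closed lower half-sphere.*

*Proof.* **Upper side.** The difference $u-u_2$ is $L$-harmonic in $\mathcal N$. We keep $\Phi$ there and put $\Phi=-Lu/\mu$ elsewhere.

The probability measure $h\,d\lambda/\lambda$ concentrates at $0$ as $\tau\to0$. So $u-u_2$ is small in $C^4$ on any fixed region $\{\ell\le A\}$. Lemma 1 gives (G1), (G2), and (G3) for $\bar\ell\le A$.

For $\ell\ge A$ and $|z|=1$, including the axis,
$$
D_X^2u=\langle\ell\rangle D_X^2P_W+O(1),\qquad \langle\ell\rangle=-\int_{\lambda_0}^1\log|X+\lambda e_s|\;h\,\frac{d\lambda}\lambda\ge A-1,
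$$
once $\tau$ is small. Since $b\cdot m^+[P_W]\le-c$, (G3) holds there too, provided $A$ was fixed large at the outset.

**Lower side.** By Lemma 1, the pair of $\psi+\delta\tilde v_1$ is strictly convex. We check that adding $W^-$ satisfies the hypotheses of Lemma 1 as $\tau\to0$.

Put $H(y,\lambda)=-W_s(y,\lambda)$. Let $dh$ be the measure $h'(\lambda)d\lambda$ on $[\lambda_0,1]$ plus an atom of mass $h(\lambda_0)$ at $\lambda_0$. Its total mass is $2\tau$. Euler's identity $X\cdot\nabla W=2W-P_W$ and integration by parts in $\lambda$ give, for $i=1,2$,
$$
(R\partial_R)^i\big[R^2\mathcal W(y/R,0)-P_W(y,0)\log R\big]=R^2\,\mathcal U_i(y/R),
$$
$$
(R\partial_R)^i\big[-R\,\mathcal W_s(y/R,0)\big]=R\,\mathcal H_i(y/R).
$$
Here, up to additive constants $O(\tau)$,
$$
\mathcal U_1=2\tau W(\cdot,1)-\int W(\cdot,\lambda)\,dh,\qquad \mathcal H_1=2\tau H(\cdot,1)-\int H(\cdot,\lambda)\,dh .
$$
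The functions $\mathcal U_2,\mathcal H_2$ are given by the same formulas with $\lambda\partial_\lambda W$ and $\lambda\partial_\lambda H$ in place of $W$ and $H$. With derivatives taken in $(z,t)$ only,
$$
\begin{aligned}
D^2W^-={}&R^2\big[\mathcal U_1(y/R)\,D^2\log R+\mathcal U_2(y/R)\,(\nabla\log R)^{\otimes2}\big]\\
&+\frac{R_1}\delta\big[\mathcal H_1(y/R_1)\,D^2(t\log R_1)+\mathcal H_2(y/R_1)\,t\,(\nabla\log R_1)^{\otimes2}\big].
\end{aligned}\tag{7.2}
$$
By (3.1), $\mathcal U_i$ and $\mathcal H_i$ are $O(\tau)$ in $C^1_{\rm loc}$, and $O(\tau)$ in $C^2$ away from $0$. It remains to control second derivatives near $y=0$.

The matrix $D_y^2H$ is a positive combination of $\mathbb E[\xi\otimes\xi\,\lambda/(\lambda^2+\eta^2)]$ and its transform under $\mathsf D$. Hence
$$\pm\lambda\partial_\lambda D_y^2H\le D_y^2H,\qquad D_y^2H\ge\frac c\lambda I\quad\text{for }\lambda\ge|y|.$$
Put $\mathcal A(Y)=\int D_y^2H(Y,\lambda)\,dh$ and $a=|Y|+\lambda_0$. For $|Y|\le\frac14$ we obtain
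$$
-D^2\mathcal H_1=\mathcal A+O(\tau),\qquad \pm D^2\mathcal H_2\le\mathcal A+O(\tau),\qquad \mathcal A\ge c\tau a^{-1/2}I .
$$
The last bound comes from $\lambda\in[a,2a]$. Moreover $|D^2\mathcal U_i|\le C\tau\log(2/a)$, which is bounded by an arbitrarily small multiple of $\mathcal A$, plus $O(\tau)$.

Near $y=0$ we have $R=|(z,t)|$, and the trace of the second line of (7.2) is
$$
\frac1\delta\Big[\Big(2+\frac{kt}R\Big)\mathcal H_1+\frac{2t}R\mathcal H_2\Big].
$$
Use as coordinates $Y=y/R_1$ and the direction of $(z,t)$. Second derivatives of (7.2) involving that direction are $O(\tau)$. For fixed $\delta$ we therefore get
$$
D^2(-\Delta'W^-)[v,v]\ge\frac1\delta\mathcal A[v_Y,v_Y]-O(\tau)|v|^2,
$$
$$
\big|D^2(m^-[W^-])[v,v]\big|\le\frac{C_k}\delta\mathcal A[v_Y,v_Y]+O(\tau)|v|^2,
$$
where $C_k$ depends only on $k$. Lemma 1 applies if the slope in Proposition 6 is less than $1/(2C_k)$. ∎

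## 8. Proof of Theorem A

Write $\mathcal L^+=L$ and $\mathcal L^-=\Delta'$. For a $(2-\nu)$-homogeneous function $f$ with $\varpi^\pm[f]>0$, call
$$\frac{(m^\pm[f],\,-\mathcal L^\pm f)}{\nu\,\varpi^\pm[f]}$$
its *normalized pairs*. They are $0$-homogeneous.

**Lowering the degree.** With $u$ from (7.1), set
$$
u_\nu=R^{-\nu}\big(\nu^{-1}P+u+P\log R\big).
$$
This is homogeneous of degree $2-\nu$ and $C^1$ across the interface. As $\nu\to0$, $u_\nu-P/\nu\to u$ smoothly on each side. Thus $\nu\varpi^\pm[u_\nu]\to1$, and the normalized pairs converge in $C^2$ to the pairs of Proposition 7.

In $\mathcal N$ we have $Lu_\nu=|z|^{-\nu}Lu$. So the upper source there is $\mu\varsigma\chi(\Phi)$, where $\varsigma\to1$ in $C^2$. This equals $\mu\chi(\Phi_\nu)$ with $\Phi_\nu\to\Phi$ in $C^2$: where $\Phi\le-\frac34$, take $\Phi_\nu=-1+\varsigma^{1/101}(\Phi+1)$, and elsewhere invert $\chi$.

Condition (G3) is now a strict inequality on a compact set. So for small $\nu$ the upper pair remains good and the lower pair remains strictly convex. Also $u_\nu>0$ on the punctured interface. Fix such a $\nu$.

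**Adding the missing derivatives.** Replace $\mathcal L^\pm$ by
$$\mathcal L^+_\varepsilon=L+\varepsilon\Delta_z,\qquad \mathcal L^-_\varepsilon=\Delta'+\varepsilon\Delta_y.$$
To preserve (G2), we need a $(2-\nu)$-homogeneous correction $v^\varepsilon$ with
$$
\mathcal L^+_\varepsilon(u_\nu+v^\varepsilon)=Lu_\nu\ \text{ in }\mathcal N,\qquad v^\varepsilon_s=0\ \text{ on }\{s=0\},\qquad v^\varepsilon\to0\ \text{ in }C^{10}.
$$

Work in the cone $\{r\le3|z|\}$. Put $f_0=u_\nu$. Using Neumann potentials in $X$, solve $Lf_i=-\Delta_zf_{i-1}$ with zero Neumann data for $1\le i\le6$. Then solve
$$\mathcal L_\varepsilon^+f=-\varepsilon^7\Delta_zf_6$$
among $(2-\nu)$-homogeneous functions, with $f_s=0$ on $\{s=0\}$ and $f=0$ on $\{r=3|z|\}$.

After even reflection this is an elliptic Dirichlet problem on $\{|X|\le3\}\times S^{k-1}$. For small $\varepsilon$, the function $|z|^{-\nu}(10|z|^2-r^2)$ is a positive strict supersolution. Hence the problem is solvable and $f=O(\varepsilon^7)$. Rescaling $z$ by $\sqrt\varepsilon$, Schauder estimates give $\|f\|_{C^{10}}=O(\varepsilon^2)$ on $\{r\le2|z|,\ s\ge0\}$.

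Take $v^\varepsilon=\sum_{i=1}^6\varepsilon^if_i+f$, cut off outside $\mathcal N$ evenly in $s$. Extend its trace to the lower side homogeneously and evenly in $t$. From now on $u$ denotes $u_\nu+v^\varepsilon$. For small $\varepsilon$, the argument above shows that its normalized pairs $(m,g)$, formed with $\mathcal L_\varepsilon^\pm$, are good above the interface and strictly convex below it.

**The operators.** On the lower side consider the affine functions
$$\mathfrak m\mapsto g(x)+b(x)\cdot(\mathfrak m-m(x)).$$
On the upper side consider the zero function and
$$\mathfrak m\mapsto g(x)+\chi'(\Phi(x))\,b(x)\cdot(\mathfrak m-m(x)),\qquad x\in\Sigma.$$
On either side, their supremum at $\mathfrak m=m(\bar x)$ equals $g(\bar x)$. Below the interface this is strict convexity. Above it, this follows from (G1)–(G3) and the convexity and monotonicity of $\chi$.

Write these affine functions as $\mathfrak m\mapsto\mathfrak b\cdot\mathfrak m+\mathfrak c$, and define
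$$
F^\pm(M)=\sup_{(\mathfrak b,\mathfrak c)}\Big\{\mathcal L_\varepsilon^\pm(M)+\mathfrak b\cdot m^\pm(M)+\mathfrak c\,\nu\,\varpi^\pm(M)\Big\}.\tag{8.1}
$$
These operators are convex and positively $1$-homogeneous, and $F^\pm(D^2u)=0$ on the respective sides.

The constants $\mathfrak c$ are bounded independently of $\nu$ and $\varepsilon$, and $0\le\chi'\le1$. So for small $\nu$, each operator $\mathcal L^\pm+\mathfrak b\cdot m^\pm+\mathfrak c\nu\varpi^\pm$ is uniformly elliptic in $X$, respectively in $(z,t)$, and involves no other derivatives. The $\varepsilon$-terms supply the remaining variables. Thus $F^\pm$ are uniformly elliptic.

Finally, $\nabla u$ is $(1-\nu)$-homogeneous and Lipschitz on the unit sphere, so $u\in C^{1,1-\nu}_{\rm loc}$. Since $\varpi^\pm[u]>0$, we have $|D^2u|\asymp|x|^{-\nu}$. This proves Theorem A, and the Corollary follows from (8.1). ∎

## 9. Proof of Theorem B

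Near $0$, the equation $s=u(x',s)$ defines a $C^1$ graph $s=\gamma(x')$. By Theorem A,
$$\gamma\asymp|x'|^{2-\nu},\qquad |D^j\gamma|\le C|x'|^{2-\nu-j}\quad(j\le10).$$
In particular $\{s>\gamma\}$ lies in the upper half-space, where we leave $u$ unchanged. We modify $u$ below the graph.

Extend $u|_{s\ge0}$ to a homogeneous $C^{10}$ function $u^+$ on $\mathbb R^n\setminus0$. For $s\le0$ we have $u=u^+-s^2q$, where $q$ is $C^8$ and homogeneous of degree $-\nu$. Extend $q$ likewise. Let $\upsilon$ be a $0$-homogeneous cutoff, equal to $1$ near $\{s=0\}$ and to $0$ near the $s$-axis. On $\{s\le\gamma\}$ put
$$
\check u=u^+-(s-\gamma\upsilon)^2\,(q+|x|^\nu).
$$
Then $\check u$ and $u$ agree to first order on the graph. We show that $\check u$ solves a convex uniformly elliptic equation near $0$.

The map $x\mapsto\check x=(x',s-\gamma\upsilon)$ identifies $\{s\le\gamma\}$ with the lower half-space near $0$. We have
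$$
D^2\check u(x)=D^2u(\check x)-D^2(s^2|x|^\nu)(\check x)+O(|x|^{1-2\nu}),
$$
and this expansion can be differentiated twice.

Use as coordinates $\omega=\check x/|\check x|$ and $N=\nu\varpi^-[\check u]\asymp|x|^{-\nu}$. Since $\nu<\frac14$,
$$
D^2\check u=NM_0(\omega)+N^{-1}M_1(\omega)+O(N^{-2}),\qquad M_0=\frac{D^2u}{\nu\varpi^-[u]},
$$
with two derivatives in $(\omega,\log N)$. Modulo $M_0$, the matrix $M_1$ is a positive multiple of $-D^2(s^2|x|^\nu)$.

Let $a(\omega)$ be the coefficient matrix in (8.1) associated with $\omega$. By strict convexity, $-a(\omega):M_0(\cdot)$ has a strict nondegenerate minimum, with value zero, at the critical point $\omega$. Also
$$a:D^2(s^2|x|^\nu)=|x|^\nu\big(2a_{ss}+O(\nu)\big).$$
So $a(\omega):M_1(\omega)\le-c$, provided $\nu$ was chosen small enough.

The matrix $M_0$ and its tangential derivatives are linearly independent. For each $(\omega,N)$ we can therefore choose $\check a=a(\omega)+O(N^{-2})$ so that $\Psi=-\check a:D^2\check u$ is critical at $(\omega,N)$.

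For large $N,\bar N$ we have $\partial_{\bar N}^2\Psi(\omega,\bar N)\ge c\bar N^{-3}$. Hence
$$
\Psi(\omega,\bar N)-\Psi(\omega,N)\ge c\bar N\,(N^{-1}-\bar N^{-1})^2 .
$$
The function $\Psi(\cdot,\bar N)/\bar N$ is $C^2$-close to $-a(\omega):M_0$, and its gradient at $\omega$ is $O(|N^{-2}-\bar N^{-2}|)$. Hence
$$
\Psi(\bar\omega,\bar N)-\Psi(\omega,\bar N)\ge-C\bar N\,(N^{-2}-\bar N^{-2})^2 .
$$
The sum of the two right sides is nonnegative when $N,\bar N\ge N_0$, for $N_0$ large. Consequently
$$
\check F(M)=\sup_{N(x)\ge N_0}\check a(x):\big(M-D^2\check u(x)\big)
$$
satisfies $\check F(D^2\check u)=0$ near $0$. This operator is finite, because $\check a:D^2\check u=O(N^{-1})$, and it is convex and uniformly elliptic.

Set $v=s-u$ on $\{s\ge\gamma\}$ and $v=s-\check u$ on $\{s\le\gamma\}$. Then $v$ is $C^1$ with $\nabla v(0)=e_n$, and near $0$ it has the sign of $s-\gamma$. It satisfies Theorem B with $G^+(M)=-F^+(-M)$ and $G^-(M)=-\check F(-M)$. ∎
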